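\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\title[A short proof of hydrodynamics on a fractal]{A short proof of the hydrodynamic limit for the zero-range process in the Sierpinski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jara proved that the density of the boundary-driven zero-range process in the Sierpinski gasket converges, in the $H_{-1}$ norm, to the solution of a nonlinear heat equation. We give a short proof under weaker hypotheses. After the diagonal is removed from the norm, its time derivative consists of a single term, whose sign follows from de Finetti's theorem.
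\end{abstract}

\maketitle

\section{Introduction}

The Sierpinski gasket $K$ is the compact subset of a triangle which is made of three copies of itself at scale $1/2$, one at each corner. It is approximated by graphs $\Gamma_n$ with a number of vertices of order $3^n$, which a random walk crosses in a time of order $5^n$. In the zero-range process on $\Gamma_n$, a site holding $k$ particles sends one of them to each neighbor at rate $g(k)$, and the three corners act as reservoirs. Jara \cite{J} showed that on the time scale $5^n$ the density of particles follows the equation $\partial_t u=\Delta\phi(u)$, where $\phi(\rho)$ is the mean jump rate at density $\rho$. Our aim is to give a simpler proof of this theorem.

The proof in \cite{J} follows the $H_{-1}$-norm method of Chang and Yau \cite{CY}. One differentiates the squared $H_{-1}$ distance between the configuration and a discrete solution of the equation, and two terms appear. The first is a microscopic form of the monotonicity of $\phi$. The second contains the discrete Laplacian of $x\mapsto\mc G(x,x)$, where $\mc G$ is the Green function, and on the gasket this Laplacian is of order $3^n$. To control the two terms, Jara proves a local one-block estimate in the spirit of \cite{JLS}. This takes a cut-off of large densities, the Feynman--Kac formula and the equivalence of ensembles, and it is followed by a summation by parts in each block. Later work on the gasket \cite{CG, MT} treats exclusion dynamics by means of replacement lemmas and the moving particle lemma of \cite{Ch}. We know of no other proof of Jara's theorem.

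We keep the $H_{-1}$ method and the discrete equation of \cite{J}, and we make two changes. First, we subtract from the squared norm the interaction of each particle with itself. The amount subtracted is negligible, by a deterministic bound, and the singular term cancels exactly. The only estimate we need on $\mc G$ is that it is bounded.

Second, we prove only that the remaining term has a sign, which is much less than a replacement lemma. This term is the space-time average of a function $\mc F(k,u)$ of one occupation number $k$ and one value $u$ of the discrete solution, and $\mc F(k,u)\geq ck-C$. If the average were negative, the configuration seen from a random point would therefore be tight, and by Fatou's lemma the average would stay negative in the limit. But the entropy production bound forces the limit to be a mixture of equilibrium measures, under each of which $\mc F$ has non-negative mean. No block averages, cut-off of large densities or equivalence of ensembles are involved. Neither a spectral gap nor attractiveness is used, so one argument covers both classes of rates considered in \cite{J}.

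The ingredients have precedents. Removing the diagonal from an $H_{-1}$ distance is standard in the modulated energy method for mean-field limits \cite{D, Se}. The entropy production bound goes back to Guo, Papanicolaou and Varadhan \cite{GPV}. The joint limit of the local configuration and of a discretized equation is the ``coupled local equilibrium'' of Funaki and Spohn \cite{FS}; see also Nishikawa \cite{N}. Lemma \ref{l:mix} is a known variant of de Finetti's theorem \cite{Ge, DF}, whose short proof we include. The function $\mc F$ and the sign of its equilibrium mean appear in \cite{J}. No result of these papers is assumed below. Apart from standard probability and functional analysis, we quote only the classical de Finetti theorem and the textbook facts in Proposition \ref{p:basic}.

Section \ref{s1} sets up the notation on $K$. In Section \ref{s2} we solve the hydrodynamic equation and show that its discrete version converges. In Section \ref{s3} we state the theorem and reduce it to one lemma, which is proved in Section \ref{s4}. The letters $c$, $C$ denote positive constants independent of $n$.

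\section{The Sierpinski gasket}
\label{s1}

Let $V_0=\{a_0,a_1,a_2\}$ be the vertex set of a unit equilateral triangle and let $\varphi_i(x)=(x+a_i)/2$. The gasket is the non-empty compact set satisfying $K=\bigcup_i\varphi_i(K)$. Let $\Gamma_0$ be the complete graph on $V_0$ and let $\Gamma_{n+1}=\bigcup_i\varphi_i(\Gamma_n)$. We write $V_n$ for the vertex set of $\Gamma_n$, $x\sim y$ for adjacency in $\Gamma_n$, and $V_n^0=V_n\setminus V_0$. For $n\geq1$ the sites of $V_n^0$ have degree four and induce a connected graph, six bonds join $V_n^0$ to $V_0$, and $3^n\leq|V_n^0|\leq\frac32 3^n$.

The measures $\mu_n=3^{-n}\sum_{x\in V_n}\delta_x$ converge weakly to a multiple $\mu$ of the Hausdorff measure on $K$, which has full support. The inner products of $L^2(\mu_n)$ and $L^2(\mu)$ are denoted by $\<\cdot,\cdot\>_n$ and $\<\cdot,\cdot\>$.

\subsection{The Laplacian and the energy}
For every $x\in V_n$, corners included, put $\Delta_nf(x)=5^n\sum_{y\sim x}[f(y)-f(x)]$. The associated symmetric form is
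\[
\mc E_n(f,v)=-\<f,\Delta_nv\>_n=(5/3)^n\sum_{\{x,y\}:\,x\sim y}[f(y)-f(x)][v(y)-v(x)].
\]
We abbreviate $\mc E_n(f)=\mc E_n(f,f)$. The following facts can be found in \cite[Chapter 1]{Str} and \cite[Chapters 2 and 3]{Kig}.

\begin{proposition}
\label{p:basic}
For $f:K\to\bb R$, the sequence $\mc E_n(f)$ is non-decreasing. Call its limit $\mc E(f)$, and let $H_1=\{f\in\mc C(K):\mc E(f)<\infty\}$ and $H_1^0=\{f\in H_1:f|_{V_0}=0\}$.
\begin{itemize}
\item[i)] $H_1$ is a Hilbert space for $\mc E(\cdot,\cdot)+\<\cdot,\cdot\>$, and $H_1^0$ is dense in $L^2(\mu)$.
\item[ii)] Each $f:V_n\to\bb R$ has a harmonic extension $\bar f\in H_1$. It takes values in $[\min f,\max f]$, and $\mc E_m(\bar f,v)=\mc E_n(f,v)$ for all $m\geq n$ and all $v$.
\item[iii)] There are $C,\beta>0$ such that $|f(x)-f(y)|\leq C\mc E(f)^{1/2}|x-y|^\beta$ for all $f\in H_1$ and $x,y\in K$.
\end{itemize}
\end{proposition}

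\subsection{The Green function}
Fix $n\geq1$. For $y\in V_n^0$, let $\mc G(\cdot,y)$ be the function on $V_n$ which vanishes on $V_0$ and solves $-\Delta_n\mc G(\cdot,y)=3^n\mathbf 1_{\{y\}}$ on $V_n^0$. For $y\in V_0$ put $\mc G(\cdot,y)=0$. Then $\mc E_n(\mc G(\cdot,y),f)=f(y)$ whenever $f|_{V_0}=0$. In particular $\mc G$ is symmetric and $\mc E_n(\mc G(\cdot,y))=\mc G(y,y)$. By ii), the value $\mc G(x,y)$ does not depend on $n$. By ii) and iii), $\mc G(x,y)^2\leq C\mc G(y,y)$. Taking first $x=y$, we get $|\mc G|\leq C$.

Let $\mc Gv(x)=\<\mc G(x,\cdot),v\>_n$, so that $\mc Gv=0$ on $V_0$ and $-\Delta_n\mc Gv=v$ on $V_n^0$. The discrete $H_{-1}$ norm is given by
\[
\|v\|_{-1,n}^2=\frac1{3^{2n}}\sum_{x,y\in V_n^0}\mc G(x,y)v(x)v(y)=\mc E_n(\mc Gv).
\]
The bound on $\mc G$ and the Cauchy--Schwarz inequality for $\mc E_n$ yield
\begin{equation}
\label{e:dual}
\|v\|_{-1,n}\leq C\max_{V_n^0}|v|,\qquad|\<v,f\>_n|\leq\|v\|_{-1,n}\,\mc E_n(f)^{1/2}\quad\text{if }f|_{V_0}=0.
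\end{equation}

\section{The nonlinear heat equation in $K$}
\label{s2}

Let $\phi:[0,\infty)\to[0,\infty)$ be of class $\mc C^1$ with $\phi'>0$. Fix $\alpha_0,\alpha_1,\alpha_2\geq0$ and a bounded measurable $u_0:K\to[0,\infty)$. The hydrodynamic equation is
\begin{equation}
\label{e:pde}
\partial_tu=\Delta\phi(u),\qquad u_t(a_i)=\alpha_i,\qquad u|_{t=0}=u_0.
\end{equation}
A \emph{weak solution} on $[0,T]$ is a family of non-negative functions $u_t\in L^2(\mu)$ such that $\phi(u)$ belongs to $L^2(0,T;H_1)$, has boundary values $\phi(\alpha_i)$ at almost every time, and
\begin{equation}
\label{e:weak}
\<u_t,f\>=\<u_0,f\>-\int_0^t\mc E(\phi(u_s),f)\,ds\qquad\text{for all }t\in[0,T],\ f\in H_1^0.
\end{equation}
A bounded weak solution belongs itself to $L^2(0,T;H_1)$. The product rule and the Gauss--Green formula turn \eqref{e:weak} into the formulation of \cite{J}, with time-dependent test functions $G_t$ and with the boundary term read as $\int_0^T\sum_i\phi(\alpha_i)\partial^iG_t\,dt$.

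\subsection{The discrete equation}
A \emph{discretization} of $u_0$ is a uniformly bounded sequence of functions $u_0^n:V_n^0\to[0,\infty)$ such that
\begin{equation}
\label{e:cons}
\lim_{n\to\infty}\<u_0^n,f\>_n=\<u_0,f\>\qquad\text{for all }f\in H_1^0.
\end{equation}
The restrictions of $u_0$ to $V_n^0$, used in \cite{J}, form a discretization if $u_0$ is continuous, or only continuous $\mu$-almost everywhere. For any $u_0$, one can let $u_0^n(x)$ be the mean of $u_0$ over the two cells of side $2^{-n}$ meeting at $x$. Condition \eqref{e:cons} says only that the discrete and continuous data describe the same profile. It is necessary for the hydrodynamic limit; see Remark \ref{r:cons}.

Fix a discretization and a common upper bound $M>0$ for the $u_0^n$ and the $\alpha_i$. Starting from $u_0^n$, let $u_t^n$ solve
\begin{equation}
\label{e:ode}
\frac d{dt}u_t^n=\Delta_n\phi(u_t^n)\ \text{ on }V_n^0,\qquad u_t^n(a_i)=\alpha_i.
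\end{equation}
The vector field is Lipschitz on the cube $[0,M]^{V_n^0}$ and does not point outward on any face. So $u_t^n$ exists for all times, and $0\leq u_t^n\leq M$.

\begin{theorem}
\label{t:pde}
For each $T>0$, equation \eqref{e:pde} has a unique weak solution $u$. For every $t\in(0,T]$ the function $u_t$ has a continuous version, with values in $[0,M]$, and for this version $\max_{V_n}|u_t^n-u_t|\to0$.
\end{theorem}

\begin{proof}
Uniqueness follows from Oleinik's classical argument. Given weak solutions $u$ and $v$, let $W_t=\int_0^t[\phi(u_s)-\phi(v_s)]\,ds\in H_1^0$. By \eqref{e:weak}, $\<u_t-v_t,f\>=-\mc E(W_t,f)$. Choosing $f=\phi(u_t)-\phi(v_t)$ we get $\frac d{dt}\mc E(W_t)\leq0$ for almost every $t$. Hence $W=0$, and $u_t=v_t$ for all $t$.

Now put $w_t^n=\phi(u_t^n)$, and let $h$ be the harmonic extension of $a_i\mapsto\alpha_i$. Since $u_t^n-h$ and $\partial_tw_t^n$ vanish on $V_0$,
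\begin{align*}
\frac12\frac d{dt}\<u_t^n-h,u_t^n-h\>_n&=-\mc E_n(u_t^n,w_t^n)+\mc E_0(h,w_t^n)\leq-c\,\mc E_n(w_t^n)+C,\\
\frac12\frac d{dt}\mc E_n(w_t^n)&=-\<\phi'(u_t^n)\partial_tu_t^n,\partial_tu_t^n\>_n\leq0,
\end{align*}
where $1/c=\max_{[0,M]}\phi'$. Consequently
\begin{equation}
\label{e:energy}
t\,\mc E_n(w_t^n)\leq\int_0^t\mc E_n(w_s^n)\,ds\leq C(1+t).
\end{equation}
Any subsequence thus has a further subsequence along which $\bar w^n$ converges weakly in $L^2(0,T;H_1)$, say to $w$. Along it, for $t\in(0,T]$ and $f\in H_1^0$,
\begin{equation}
\label{e:limit}
\<u_t^n,f\>_n=\<u_0^n,f\>_n-\int_0^t\mc E(\bar w_s^n,f)\,ds\longrightarrow\<u_0,f\>-\int_0^t\mc E(w_s,f)\,ds.
\end{equation}

Fix $t\in(0,T]$. By \eqref{e:energy}, Proposition \ref{p:basic} and the Arzel\`a--Ascoli theorem, $\{\bar w_t^n\}_n$ is relatively compact in $\mc C(K)$. Each limit point can be written as $\phi(u_t)$, with $u_t:K\to[0,M]$ continuous, and then $\<u_t,f\>$ equals the right side of \eqref{e:limit}. This determines $u_t$. Hence $\bar w_t^n\to\phi(u_t)$ uniformly on $K$ along our subsequence, for every $t\in(0,T]$. By bounded convergence $w=\phi(u)$, so $u$ is a weak solution. By uniqueness, the whole sequence converges.
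\end{proof}

\section{Hydrodynamic limit for the zero-range process}
\label{s3}

\subsection{The zero-range process}
Let $g:\bb N_0\to[0,\infty)$ vanish only at $0$. Two classes of rates are considered in \cite{J}. Under {\bf (SG)}, $g$ is Lipschitz and there are $a,k_0>0$ with $g(k+l)-g(k)\geq a$ for all $k$ and all $l>k_0$. Under {\bf (C)}, $g$ is non-decreasing. Each of them implies
\begin{equation}
\label{e:g}
\lim_{k\to\infty}g(k)=\sup_kg(k)=:\phi^*\in(0,\infty],
\end{equation}
which is all we assume.

Put $g(k)!=g(1)\cdots g(k)$ and $g(0)!=1$. For $z\geq0$, the series $Z(z)=\sum_kz^k/g(k)!$ converges if and only if $z<\phi^*$. For these $z$, the probability $q_z(k)=z^k/(Z(z)g(k)!)$ on $\bb N_0$ satisfies
\begin{equation}
\label{e:shift}
g(k+1)q_z(k+1)=z\,q_z(k).
\end{equation}
Its mean $R(z)$ is smooth, with $R(0)=0$. Moreover $R'>0$, since $zR'(z)$ is the variance of $q_z$ and $R'(0)=1/g(1)$. As $z\uparrow\phi^*$, each $q_z(k)$ tends to $0$: use $q_z(k)\leq g(k+1)/z$ if $\phi^*=\infty$, and $Z(z)\geq(1-z/\phi^*)^{-1}$ otherwise. Hence $R(z)\to\infty$, and $\phi=R^{-1}:[0,\infty)\to[0,\phi^*)$ is as in Section \ref{s2}. We write $\nu_\rho$ for the product measure on $\Omega_n=\bb N_0^{V_n^0}$ with marginals $q_{\phi(\rho)}$.

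From now on $\delta_x$ is the configuration with a single particle at $x\in V_n^0$, and $\delta_{a_i}=0$. For $\xi\in\Omega_n$, let $g_\xi(x)=g(\xi(x))$ on $V_n^0$ and $g_\xi(a_i)=\phi(\alpha_i)$. The zero-range process with reservoirs, speeded up by $5^n$, is the Markov chain $\xi_t^n$ on $\Omega_n$ with generator
\[
L_nF(\xi)=5^n\sum_{x\in V_n}\sum_{y\sim x}g_\xi(x)\big[F(\xi-\delta_x+\delta_y)-F(\xi)\big].
\]
Particles enter at the jump times of a Poisson process $N_t$, so their total number obeys
\begin{equation}
\label{e:mass}
\sup_{s\leq t}|\xi_s^n|\leq|\xi_0^n|+N_t.
\end{equation}
In particular the chain does not explode. We denote its initial law by $\nu^n$, expectation by $\bb E_n$, and relative entropy by $H(\cdot|\cdot)$.

\begin{theorem}
\label{t:main}
Assume \eqref{e:g}. Let $u_0:K\to[0,\infty)$ be bounded and measurable, with discretization $u_0^n$, and suppose that
\[
\lim_{n\to\infty}\int\|\xi-u_0^n\|_{-1,n}^2\,\nu^n(d\xi)=0.
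\]
Suppose also that one of the following holds for some $\rho>0$:
\begin{itemize}
\item[i)] $H(\nu^n|\nu_\rho)=o(15^n)$;
\item[ii)] $\nu^n$ is stochastically dominated by $\nu_\rho$ for every $n$.
\end{itemize}
Let $u$ be the weak solution of \eqref{e:pde}. Then, for every $t>0$,
\[
\lim_{n\to\infty}\bb E_n\|\xi_t^n-u_t\|_{-1,n}^2=0.
\]
\end{theorem}

This contains the main result of \cite{J} (Theorem 4.1 in the arXiv version). There one assumes either {\bf (SG)} and $H(\nu^n|\nu_\rho)\leq\kappa3^n$, or {\bf (C)} and stochastic domination from both sides.

\subsection{The $H_{-1}$ norm without its diagonal}
For $\xi\in\Omega_n$ and $u:V_n\to[0,M]$, define
\[
Q_n(\xi,u)=\|\xi-u\|_{-1,n}^2-\Sigma_n(\xi),\qquad\Sigma_n(\xi)=\frac1{3^{2n}}\sum_{x\in V_n^0}\mc G(x,x)\xi(x).
\]
The indicator function of $V_n^0$ has energy $6(5/3)^n$. Using it in \eqref{e:dual}, together with the bound on $\mc G$, we obtain
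\begin{equation}
\label{e:self}
0\leq\Sigma_n(\xi)\leq C3^{-n}\big(1+(5/3)^{n/2}\|\xi-u\|_{-1,n}\big)\leq C2^{-n}\big(1+\|\xi-u\|_{-1,n}^2\big).
\end{equation}

For $k\in\bb N_0$ and a number $u\in[0,M]$, let
\[
\mc F(k,u)=g(k)(k-1-u)-\phi(u)(k-u).
\]
If $k\geq M+1$, then $\mc F(k,u)/k\geq g(k)(1-(M+1)/k)-\phi(M)$, and the right side tends to $\phi^*-\phi(M)>0$. Therefore
\begin{equation}
\label{e:coer}
\mc F(k,u)\geq ck-C\qquad\text{for all }k\in\bb N_0,\ u\in[0,M].
\end{equation}

\begin{lemma}
\label{l:gen}
For all $\xi\in\Omega_n$ and $s\geq0$,
\[
(\partial_s+L_n)Q_n(\xi,u_s^n)=-\frac2{3^n}\sum_{x\in V_n^0}\mc F\big(\xi(x),u_s^n(x)\big).
\]
\end{lemma}

\begin{proof}
Let $v=\xi-u_s^n$. Consider a jump from $x$ to $y$, where either site may be a corner. It changes $\|v\|_{-1,n}^2$ by
\[
\frac2{3^n}\big[\mc Gv(y)-\mc Gv(x)\big]+\frac1{3^{2n}}\big[\mc G(y,y)-2\mc G(y,x)+\mc G(x,x)\big],
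\]
and $\Sigma_n$ by $3^{-2n}[\mc G(y,y)-\mc G(x,x)]$. The value $\mc G(y,y)$ cancels, and $Q_n$ changes by
\[
\frac2{3^n}\big[\mc Gv(y)-\mc Gv(x)\big]-\frac2{3^{2n}}\big[\mc G(y,x)-\mc G(x,x)\big].
\]
Multiply by $5^ng_\xi(x)$ and sum over $y\sim x$ and $x\in V_n$. By the definition of $\mc G(\cdot,x)$,
\[
L_nQ_n=2\<g_\xi,\Delta_n\mc Gv\>_n+\frac2{3^n}\sum_{x\in V_n^0}g(\xi(x)).
\]
Since $\mc Gv$ vanishes on $V_0$, equation \eqref{e:ode} gives
\[
\partial_sQ_n=-2\<\Delta_n\phi(u_s^n),\mc Gv\>_n=-2\<\phi(u_s^n),\Delta_n\mc Gv\>_n.
\]
Add the two identities, and use that $g_\xi=\phi(u_s^n)$ on $V_0$ and $\Delta_n\mc Gv=-v$ on $V_n^0$.
\end{proof}

Fix $t>0$ and set
\[
J_n=\bb E_n\int_0^t\frac1{3^n}\sum_{x\in V_n^0}\mc F\big(\xi_s^n(x),u_s^n(x)\big)\,ds,
\]
which is well defined by \eqref{e:coer}. The next lemma is proved in Section \ref{s4}.

\begin{lemma}
\label{l:sign}
Under i) or ii) of Theorem \ref{t:main}, $\liminf_{n}J_n\geq0$.
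\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:main}]
For large $n$ the hypothesis gives $\bb E_n|\xi_0^n|^2<\infty$, because $\|\cdot\|_{-1,n}$ is a norm on $\bb R^{V_n^0}$. Apply Dynkin's formula and Lemma \ref{l:gen} to the chain stopped when $|\xi_s^n|$ first exceeds $m$, and let $m\to\infty$. The term containing $Q_n$ converges by dominated convergence, thanks to \eqref{e:mass}. The time integral converges by monotone convergence, applied to $\mc F+C\geq0$. We get
\[
\bb E_nQ_n(\xi_t^n,u_t^n)=\bb E_nQ_n(\xi_0^n,u_0^n)-2J_n.
\]
By \eqref{e:self}, it follows that
\[
(1-C2^{-n})\,\bb E_n\|\xi_t^n-u_t^n\|_{-1,n}^2\leq\bb E_n\|\xi_0^n-u_0^n\|_{-1,n}^2+C2^{-n}-2J_n.
\]
Lemma \ref{l:sign} now gives
\begin{equation}
\label{e:discrete}
\lim_{n\to\infty}\bb E_n\|\xi_t^n-u_t^n\|_{-1,n}^2=0.
\end{equation}
Finally, $\|u_t^n-u_t\|_{-1,n}\to0$ by Theorem \ref{t:pde} and \eqref{e:dual}.
\end{proof}

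\begin{remark}
\label{r:cons}
Condition \eqref{e:cons} is implicit in \cite{J}, where the norms see $u_0$ only on the $\mu$-null set $\bigcup_nV_n$, while the equation sees it only $\mu$-almost everywhere. No case is lost by stating it, because it follows from the conclusion of the theorem. Indeed, \eqref{e:energy} and \eqref{e:discrete} are proved without \eqref{e:cons}. If the conclusion holds, then $\|u_t^n-u_t\|_{-1,n}\to0$, so by \eqref{e:dual} we have $\<u_t^n,f\>_n\to\<u_t,f\>$ for $t>0$ and $f\in H_1^0$. By \eqref{e:energy} and the Cauchy--Schwarz inequality, $\<u_t^n-u_0^n,f\>_n$ and $\<u_t-u_0,f\>$ are $O(\sqrt t)$ as $t\downarrow0$, uniformly in $n$. This gives \eqref{e:cons}.
\end{remark}

\section{The one-sided estimate}
\label{s4}

\subsection{Entropy production}
For a probability $p$ on $\Omega_n$ and $x,y\in V_n^0$, define
\[
p^x(\zeta)=g(\zeta(x)+1)\,p(\zeta+\delta_x),\qquad d_p(x,y)=\big\|\sqrt{p^x}-\sqrt{p^y}\big\|_{\ell^2(\Omega_n)}.
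\]
Let $D(p)$ be the sum of $d_p(x,y)^2$ over the bonds with both ends in $V_n^0$. This is the usual Dirichlet form, written in terms of the particles $\zeta$ which do not move (compare \cite{HS}). Let $p_s$ be the law of $\xi_s^n$.

\begin{lemma}
\label{l:ent}
Under i) or ii) of Theorem \ref{t:main}, $\int_0^tD(p_s)\,ds=o(3^n)$.
\end{lemma}

\begin{proof}
We first check that ii) implies i). Let $I(k)=-\log q_{\phi(\rho)}(k)\geq0$. Its increments $\log(g(k+1)/\phi(\rho))$ have a limit in $(0,\infty]$. So $I$ differs from a non-decreasing function by a bounded one, and $\sum_kI(k)e^{-I(k)}<\infty$. By stochastic domination,
\[
H(\nu^n|\nu_\rho)\leq\sum_{x\in V_n^0}\int I(\xi(x))\,d\nu^n\leq|V_n^0|\Big(C+\sum_kI(k)e^{-I(k)}\Big)\leq C3^n.
\]
Next, if $\rho'\geq\rho$ then $q_{\phi(\rho)}\leq Cq_{\phi(\rho')}$, so $H(\nu^n|\nu_{\rho'})\leq H(\nu^n|\nu_\rho)+C3^n$. We may therefore assume i) with $\rho\geq\max_i\alpha_i$. Write $\pi=\nu_\rho$ and $z=\phi(\rho)$, and fix $n$ with $H(\nu^n|\pi)<\infty$.

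To work with finite sums, consider the chain on $\{|\xi|\leq m\}$ in which no particle enters when $|\xi|=m$. Start it from the normalized restriction of $\nu^n+\pi/m$ to this set. Its law $p_{m,s}=f\pi$ at time $s$ is strictly positive there. If $5^nb(\xi,\xi')$ are its jump rates, the forward equation and the inequality $\log r\leq2(\sqrt r-1)$ give
\begin{align*}
5^{-n}\frac d{ds}H(p_{m,s}|\pi)&=\sum_{\xi,\xi'}\pi(\xi)b(\xi,\xi')f(\xi)\log\frac{f(\xi')}{f(\xi)}\\
&\leq\sum_{\xi,\xi'}\pi(\xi)b(\xi,\xi')\Big[f(\xi')-f(\xi)-\big(\sqrt{f(\xi')}-\sqrt{f(\xi)}\big)^2\Big].
\end{align*}
The jumps are of the form $\zeta+\delta_x\to\zeta+\delta_y$, with $x\sim y$ and $|\zeta|<m$. By \eqref{e:shift}, the weight $\pi b$ of such a jump is $z\pi(\zeta)$ if $x\in V_n^0$, and it is $\phi(\alpha_i)\pi(\zeta)$ if $x=a_i$. For a bond $\{x,y\}$ inside $V_n^0$, the linear terms of the two directions cancel, and the bond contributes $-2d_{p_{m,s}}(x,y)^2$. Each of the six bonds $\{a_i,y\}$ contributes at most
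\[
(z-\phi(\alpha_i))\sum_{|\zeta|<m}\pi(\zeta)\big[f(\zeta)-f(\zeta+\delta_y)\big]\leq z.
\]
Since relative entropy is non-negative, integration in time yields
\[
2\int_0^tD(p_{m,s})\,ds\leq5^{-n}H(p_{m,0}|\pi)+6zt.
\]
As $m\to\infty$, $p_{m,s}\to p_s$ pointwise by \eqref{e:mass}, and $H(p_{m,0}|\pi)\to H(\nu^n|\pi)$ by dominated convergence. By Fatou's lemma, $2\int_0^tD(p_s)\,ds\leq5^{-n}H(\nu^n|\pi)+6zt=o(3^n)$.
\end{proof}

\subsection{Mixtures of equilibrium measures}
We recall de Finetti's theorem \cite[Theorem 1.1]{Kal}. If the law of an infinite sequence $(\eta_j)_{j\geq0}$ in $\bb N_0$ is invariant under finite permutations, then there is a random probability $q$ on $\bb N_0$ such that $P(\eta_0=k_0,\dots,\eta_\ell=k_\ell)=E[q(k_0)\cdots q(k_\ell)]$ for all $\ell$ and $k_0,\dots,k_\ell$. Below, $\eta_{[0,\ell]}=(\eta_0,\dots,\eta_\ell)$, and $e_0,\dots,e_\ell$ are the unit vectors of $\bb N_0^{\ell+1}$.

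\begin{lemma}
\label{l:mix}
Let $(\eta_j)_{j\geq0}$ be a random sequence in $\bb N_0$. Suppose that for all $0\leq j\leq\ell$ and $\mathbf k\in\bb N_0^{\ell+1}$,
\begin{equation}
\label{e:bal}
g(k_j+1)P(\eta_{[0,\ell]}=\mathbf k+e_j)=g(k_0+1)P(\eta_{[0,\ell]}=\mathbf k+e_0).
\end{equation}
Then the law of $\eta_0$ is a mixture of the $q_z$, $0\leq z<\phi^*$, and $E\mc F(\eta_0,u)\geq0$ for every $u\in[0,M]$.
\end{lemma}

\begin{proof}
By \eqref{e:bal}, the quantity $P(\eta_{[0,\ell]}=\mathbf k)\prod_ig(k_i)!$ is unchanged when one unit is moved from $k_j$ to $k_0$. For given $\ell$ it thus depends only on $\sum_ik_i$. In particular de Finetti's theorem applies. Put $r(k)=q(k)g(k)!$. Then $E[r(k_0)r(k_1)r(k_2)r(k_3)]$ depends only on $k_0+k_1+k_2+k_3$, and expanding the square shows that
\[
E\big[\big(r(j)r(k+1)-r(j+1)r(k)\big)^2\big]=0\qquad\text{for all }j,k.
\]
Almost surely all these differences vanish. Choose $j$ with $r(j)>0$ and put $z=r(j+1)/r(j)$. Then $r(k+1)=zr(k)$ for all $k$, so $Z(z)<\infty$ and $q=q_z$. Finally, by \eqref{e:shift} and the monotonicity of $\phi=R^{-1}$,
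\[
\sum_kq_z(k)\mc F(k,u)=\big(z-\phi(u)\big)\big(R(z)-u\big)\geq0.
\]
As $\mc F$ is bounded below, this inequality can be averaged over $z$.
\end{proof}

\subsection{Proof of Lemma \ref{l:sign}}
For each $x\in V_n^0$, list the sites of $V_n^0$ as $x_0=x,x_1,x_2,\dots$, in order of non-decreasing distance from $x$ in the connected graph induced on $V_n^0$. Then $x_j$ is joined to $x$ by a path in $V_n^0$ of at most $j$ bonds. Degrees are at most four, so for fixed $j$ each site lies on a number of these paths which is bounded uniformly in $n$. Together with the triangle inequality for $d_p$, this gives constants $C_j$, independent of $n$, such that
\begin{equation}
\label{e:count}
\sum_{x\in V_n^0}\xi(x_j)\leq C_j\sum_{x\in V_n^0}\xi(x),\qquad\sum_{x\in V_n^0}d_p(x,x_j)^2\leq C_jD(p).
\end{equation}

Let $(S,X)$ be uniform in $[0,t]\times V_n^0$ and independent of the process. Put
\[
U^n=u_S^n(X),\qquad\eta_j^n=\xi_S^n(X_j),
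\]
with $\eta_j^n=0$ for $j\geq|V_n^0|$. Then $J_n=t\,3^{-n}|V_n^0|\,E\mc F(\eta_0^n,U^n)$.

Suppose that the lemma fails. Then for some $\varepsilon>0$ we have $E\mc F(\eta_0^n,U^n)\leq-\varepsilon$ along a subsequence. Along it $E\eta_0^n$ is bounded, by \eqref{e:coer}, and hence so is each $E\eta_j^n$, by \eqref{e:count}. After a further extraction, $(U^n,\eta^n)$ converges in law to some $(U,\eta)$ in the product space $[0,M]\times\bb N_0^{\bb N_0}$. Since $\mc F$ is continuous and bounded below,
\begin{equation}
\label{e:neg}
E\mc F(\eta_0,U)\leq-\varepsilon.
\end{equation}

Fix $\ell$, a vector $\mathbf k\in\bb N_0^{\ell+1}$ and a continuous $\psi:[0,M]\to[0,1]$. Let $B(x)$ be the set of $\zeta\in\Omega_n$ with $\zeta(x_i)=k_i$ for $0\leq i\leq\ell$. For $j\leq\ell<|V_n^0|$, the substitution $\xi=\zeta+\delta_{X_j}$ gives
\[
A_j^n:=g(k_j+1)\,E\big[\psi(U^n)\mathbf 1\{\eta_{[0,\ell]}^n=\mathbf k+e_j\}\big]=E\Big[\psi(U^n)\sum_{\zeta\in B(X)}p_S^{X_j}(\zeta)\Big].
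\]
Thus $(A_j^n)^{1/2}$ is the $L^2$ norm of the function $(s,x,\zeta)\mapsto p_s^{x_j}(\zeta)^{1/2}$ with respect to a measure which does not depend on $j$. By the triangle inequality, \eqref{e:count} and Lemma \ref{l:ent},
\[
\Big(\sqrt{A_j^n}-\sqrt{A_0^n}\Big)^2\leq E\big[d_{p_S}(X,X_j)^2\big]\leq\frac{C_j}{t\,3^n}\int_0^tD(p_s)\,ds\longrightarrow0.
\]
Passing to the limit along the subsequence, we find that
\[
g(k_j+1)\,E\big[\psi(U)\mathbf 1\{\eta_{[0,\ell]}=\mathbf k+e_j\}\big]
\]
is the same for all $j\leq\ell$. The function $\psi$ is arbitrary, and there are countably many triples $(\ell,\mathbf k,j)$. So almost surely the conditional law of $\eta$ given $U$ satisfies \eqref{e:bal}. Lemma \ref{l:mix} then yields $E[\mc F(\eta_0,U)\,|\,U]\geq0$, which contradicts \eqref{e:neg}. \qed

\end{document}
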